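# Existence and bifurcation of solitary synchronization waves in oscillator media with Laplacian coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ott–Antonsen equations for one-dimensional oscillator arrays with Laplacian coupling have exact solitary waves on a partially synchronous background. Such waves were previously known from numerics and a formal expansion. In the nearest-neighbour lattice they exist at every velocity between $0$ and $4/\pi$, if the background is close enough to full synchrony. For a generic kernel, discrete or continuous, we find two families of envelope solitons and an explicit criterion for their bifurcation. The criterion always holds at low synchrony, and for the lattice it holds below the critical level $0.776$. For non-identical oscillators we construct dissipative solitons at every level of partial synchrony.

---

Collective behaviour in large ensembles of oscillators is usually described by the Kuramoto order parameter [1]. In extended systems this quantity becomes a field, for which the Ott–Antonsen (OA) ansatz [2] gives a closed equation. Its best known patterns are standing chimeras [3]. If the coupling is neutral, perturbations can also propagate. For chains of single phase oscillators, Rosenau and Pikovsky found strongly localized pulses, the phase compactons [4]. Later developments are described in [5,6].

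Smirnov, Osipov and Pikovsky [7] discovered that pulses also travel through partially synchronous populations with Laplacian coupling. They expanded formally around the compactons, continued the solutions numerically, and observed dissipative solitons in simulations. They suggested that solitary waves are a general feature of such media. To our knowledge, none of these statements has been proved. The related rigorous work concerns scalar lattices and uses a variational structure [8], which is not known for the OA lattice.

In this Letter we prove three results. Result (A) justifies the picture of [7] near full synchrony, for all velocities below $4/\pi$. Result (B) establishes solitary waves for every generic Laplacian kernel, far from full synchrony, and determines where waves of small amplitude exist. Result (C) gives dissipative solitons. We use two known methods: degree theory for bell-shaped profiles, in the spirit of Benjamin, Bona and Bose [9], and a Fourier reduction to the nonlinear Schrödinger (NLS) equation, as developed for water waves [10]. The birth of a pair of envelope solitons is familiar from the reversible 1:1 resonance [11].

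We begin with the model of [7] for identical oscillators and neutral coupling,

$$
\partial_t Z=\tfrac12\,(H-H^*Z^2),\qquad H=i\int Z(x+y,t)\,G(dy). \tag{1}
$$

The kernel $G$ is a real even measure with $\int G(dy)=0$ and $\int e^{\eta|y|}|G|(dy)<\infty$ for some $\eta>0$. This includes continuous media and the nearest-neighbour lattice, $G=\delta_{-1}+\delta_1-2\delta_0$. For a background level $0<\varrho<1$ we set

$$
p=\varrho^2,\qquad c=\sqrt{1-p^2},\qquad \ell(k)=\tfrac12\int(1-\cos ky)\,G(dy).
$$

Linear waves have frequencies $\pm c\,\ell(k)$. On the lattice, $\ell=1-\cos k$.

A *solitary wave* is a nonconstant $C^1$ solution $Z=\rho(s)e^{i\theta(s)}$, $s=x-\lambda t$, with $0<\rho<1$, such that $\rho\to\varrho$ and $\theta'\to0$ as $|s|\to\infty$. In all waves constructed below this convergence is exponential. By reflection we take $\lambda>0$. With $D=-i\partial_s$, the profile obeys

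$$
\lambda DZ=\ell(D)Z+Z^2\,\ell(D)Z^*. \tag{2}
$$

Let $J_y(s)=\mathrm{Im}[Z^*(s)Z(s+y)]$. The amplitude part of (2) is $-\lambda\,\partial_s\ln(1-\rho^2)=\int J_y\,G(dy)$. Since $J_{-y}(s)=-J_y(s-y)$, it can be integrated once. For solitary waves, (2) is therefore equivalent to

$$
\lambda\ln\frac{1-p}{1-\rho^2}=\frac12\int G(dy)\int_0^yJ_y(s-\tau)\,d\tau, \tag{3}
$$

$$
\lambda\theta'=-\frac{1+\rho^2}{2}\,\mathrm{Re}\,W,\qquad W=\int\frac{Z(s+y)}{Z(s)}\,G(dy). \tag{4}
$$

We first consider the lattice at full synchrony, and show that its pulses survive small changes of the equation. Write

$$
g_\pm(s)=g(s\pm\tfrac12),\qquad \langle g\rangle(s)=\int_{s-1/2}^{s+1/2}g,\qquad Kg(s)=\int_{s-1}^{s+1}g .
$$

For $\rho\equiv1$, the phase difference $v=\theta_+-\theta_-=\langle\theta'\rangle$ satisfies the compacton equation [4]

$$
v=Tv:=\lambda^{-1}Kf(v),\qquad f(v)=1-\cos v. \tag{5}
$$

We fix $0<\lambda<4/\pi$. For $|v|>\pi$ we redefine $f=2$; our solutions will not reach this range.

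Let $X$ be the Banach algebra of continuous functions with finite norm $\|v\|=\sup e^{|s|/2}|v(s)|$, and let $X_e$ and $X_o$ be its even and odd subspaces. Both $Tv$ and $(Tv)'$ are $O(\|v\|^2e^{-|s|})$, so $T$ is a compact map. It preserves the cone $\mathcal C\subset X_e$ of functions that are nonincreasing for $s\ge0$. The map $\Pi v(s)=\sup_{|\tau|\ge|s|}|v(\tau)|$ is a 1-Lipschitz retraction of $X_e$ onto $\mathcal C$. Let $\mathcal S$ be the set of nonzero solutions of (5) in $\mathcal C$, and let $\mathcal S_\delta$ be its $\delta$-neighbourhood in $X_e$. We claim that $\mathcal S$ is compact and that, for small $\delta$, the Leray–Schauder degree is

$$
\deg(I-T,\mathcal S_\delta,0)=-1. \tag{6}
$$

The proof has five steps.

(i) *There are no monotone fronts.* Let $\Psi(v)=\int_0^vf$ and $F=f(v)$. Any solution of (5) that vanishes at $+\infty$ satisfies

$$
\lambda\Psi(v(s))=\int_s^{s+1}F(\tau)F(\tau-1)\,d\tau, \tag{7}
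$$

as differentiation shows. This is the traveling-wave form of the energy conservation in [4]. Suppose that $v(-\infty)=b>0$. Then $\lambda b=2f(b)$ and $\lambda\Psi(b)=f(b)^2$, so $2\Psi(b)=bf(b)$. For $b<\pi$ this reads $\tan(b/2)=b/2$, which is impossible. For $b\ge\pi$ we have $\Psi(b)=2b-\pi$, which forces $b=\pi$ and $\lambda=4/\pi$.

(ii) *A priori bound.* Let $\psi=\max(2-|s|,0)$, and let $[\lambda_1,\lambda_2]\subset(0,4/\pi)$ contain the given velocity and $1/4$. Consider all solutions in $X_e$ of

$$
v=T\Pi v+\zeta\psi,\qquad 0\le\zeta\le1,\quad \lambda_1\le\lambda\le\lambda_2 .
$$

They lie in $\mathcal C$ and are uniformly bounded and uniformly Lipschitz. Suppose that the points where $v=\lambda_1/4$ tend to $+\infty$ along some sequence. A subsequence of translates then converges locally to a monotone solution of (5) that takes the value $\lambda_1/4$. Its limits satisfy $\lambda b=2f(b)\le b^2$, so each is zero or at least $\lambda$. It is thus a front, contrary to (i). Hence $v\le\lambda_1/4$ outside a fixed interval. For large $s$ this gives $v(s)\le v(s-1)^2/\lambda\le v(s-1)/4$, so the solutions are bounded in $X$.

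(iii) *Degree of $I-T\Pi$.* There is no solution for $\lambda=1/4$, $\zeta=1$. Indeed, a solution would satisfy $v\ge1$ on $[-1,1]$. If $v\ge1$ on $[-L,L]$ with $L\ge1$, then $v(L+\frac14)\ge3f(1)>1$, so $v$ could not decay. By homotopy, $I-T\Pi$ has degree $0$ on a large ball. It has degree $1$ on a small ball, because $\|T\Pi v\|=O(\|v\|^2)$. Thus $\mathcal S$ is nonempty and compact, and $I-T\Pi$ has degree $-1$ on $\mathcal S_\delta$.

(iv) *Shape.* Let $V\in\mathcal S$, $V_0=V(0)$ and $F=f(V)$. A zero of $V$ would spread over the whole line by (5), so $V>0$. Equation (7) gives $\lambda\Psi(V_0)\le2\int_0^1F=\lambda V_0$. If $V_0\ge\pi$, this requires $V_0=\pi$ and $F=2$ on $[-1,1]$, that is, $\lambda=4/\pi$. Hence $V_0<\pi$. Next, $\lambda V'(s)=F(s+1)-F(|s-1|)$. If $V'(s_0)=0$ for some $s_0>0$, then $V$ is constant on $[|s_0-1|,s_0+1]$. So $V'(s_0+1)=0$, and by repetition $V$ is constant up to infinity, which is impossible. Therefore $V'<0$ for $s>0$.

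(v) *Removal of $\Pi$.* Suppose that $\|v-V\|\le\delta$ for some $V\in\mathcal S$, and that $v=Tz$ with $z=(1-\zeta)v+\zeta\Pi v$, $0\le\zeta\le1$. Then $v\ge0$ and $|v'-V'|\le2\delta/\lambda$. Choose $L\ge2$ such that $V(L)<\lambda/4$ throughout $\mathcal S$. By (iv) and compactness, for small $\delta$ we have $v'<0$ on $[\frac12,L+1]$, and $v(s)<v(L)<\lambda/3$ for $s>L$. Thus $z=v$ on $[\frac12,L]$. It follows that $\lambda v'(s)=f(v(1+s))-f(v(1-s))\le0$ on $[0,\frac12]$ as well.

Put $h=\sup_{s\ge0}v'\ge0$. Almost everywhere, $z'\le0$ on $[0,L]$ and $z'\le h$ beyond $L$, where $0\le f'(z)\le\lambda/3$. Hence, for $s\ge0$,

$$
\lambda v'(s)=\int_{|s-1|}^{s+1}f'(z)\,z'\le\tfrac23\lambda h .
$$

So $h=0$ and $v\in\mathcal S$. The homotopy from $T\Pi$ to $T$ has no fixed point on $\partial\mathcal S_\delta$, and (6) follows.

Equation (6) yields the following *persistence property*. Let $P$ map a fixed neighbourhood of $\mathcal S$ in $X_e$ into $X_e$, with sufficiently small size and Lipschitz constant. Then $v=Tv+P(v)$ has a solution in $\mathcal S_\delta$. To see this, solve $w=Tv+P(w)$ by contraction. The solution $w$ is a Lipschitz function of $Tv$, so the map $v\mapsto w$ is compact. It is uniformly close to $T$, and therefore has a fixed point by (6). No uniqueness or nondegeneracy of the compacton is needed.

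Next we allow a partially synchronous background. With $\rho=\varrho e^u$, Eqs. (3) and (4) on the lattice become

$$
e^{2u}=1+\frac{1-p}{p}\Big\{1-\exp\Big[-\frac p\lambda\big\langle e^{u_++u_-}\sin v\big\rangle\Big]\Big\}, \tag{8}
$$

$$
\lambda v=-\Big\langle\frac{1+pe^{2u}}2\,\mathrm{Re}\,W\Big\rangle,\qquad
W=e^{u(s+1)-u(s)+iv_+}+e^{u(s-1)-u(s)-iv_-}-2. \tag{9}
$$

Conversely, given a solution $(u,v)$, Eq. (4) defines $\theta$, and (9) ensures that $\theta_+-\theta_-=v$.

For $v$ in a bounded subset of $X_e$ and $p$ near $1$, Eq. (8) defines a contraction for $u\in X_e$. Its solution $u(v)$ has size and Lipschitz constant $O(1-p)$. Equation (9) then reads $v=Tv+P(v)$, with $P$ of the same order in both senses. A small change of $\lambda$ can also be absorbed in $P$. Persistence and a finite covering give our first result.

**(A)** *For each compact interval $I\subset(0,4/\pi)$ there is $\varrho_I<1$ such that the nearest-neighbour lattice has a solitary wave for every $\lambda\in I$ and every $\varrho\in(\varrho_I,1)$.*

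Since $\delta$ is arbitrary, at fixed $\lambda$ these waves can be chosen to approach $\mathcal S$ as $\varrho\to1$. If $V\in\mathcal S$ is a nearest compacton, (8) gives

$$
\frac{1-\rho}{1-\varrho}=\exp\big(-\lambda^{-1}\langle\sin V\rangle\big)+o(1)
$$

uniformly in $s$. This is the profile obtained formally in [7].

We now turn to arbitrary levels of synchrony and to general kernels. The ratio $|\ell(k)|/k$ vanishes as $k\to0$ and as $k\to\infty$. We call $G$ *generic* if this ratio attains its maximum $\sigma$ over $k>0$ at a single point $k_0$, and $\ell''(k_0)\ne0$. The symmetry $(G,Z)\to(-G,Z^*)$ lets us assume $\ell(k_0)>0$. Then $\ell'(k_0)=\sigma$, and the largest phase velocity is $\lambda_*=c\sigma$. Define

$$
\kappa=\frac{k_0^2\,\ell''(0)}{\ell(k_0)},\qquad \nu=\frac{\ell(2k_0)}{\ell(k_0)}\in(-2,2),\qquad d_0=-\frac{c\,\ell''(k_0)}{2k_0}>0,
$$

$$
\Phi(p)=1+p^2\left[\frac12+\frac4{4-\nu^2}-\frac2{1+p}\Big(\kappa+\frac{\nu(1+\nu)}{4-\nu^2}\Big)\right]. \tag{10}
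$$

**(B)** *Let $G$ be generic and $0<\varrho<1$. If $\Phi(p)>0$, then for every sufficiently small $\lambda-\lambda_*>0$ Eq. (1) has two solitary waves with even $\rho$ and $\theta'$. Uniformly in $s$,*

$$
\rho=\varrho\pm\sqrt{\frac{2c(1-p)(\lambda-\lambda_*)}{\sigma\,\Phi(p)}}\;\frac{\cos k_0s}{\cosh\varepsilon s}+O(\varepsilon^2), \tag{11}
$$

*where $\varepsilon^2=(\lambda-\lambda_*)/d_0+O((\lambda-\lambda_*)^2)$. If $\Phi(p)<0$, there is $\delta_0>0$ such that every solitary wave with $\lambda>\lambda_*$, symmetric or not, satisfies $\sup(|\rho-\varrho|+|\theta'|)\ge\delta_0$.*

For the proof we use the variables

$$
U=(r,\theta')^{T},\qquad r=\frac{1-p}{2p}\ln\frac{1-p}{1-\rho^2}=\frac{\rho-\varrho}{\varrho}+O\big((\rho-\varrho)^2\big).
$$

Equations (3) and (4) take the form

$$
[\lambda-M(D)]\,U=N(U),\qquad M(k)=\begin{pmatrix}0&(1-p)\,\ell(k)/k^2\\(1+p)\,\ell(k)&0\end{pmatrix}. \tag{12}
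$$

For small $\|U\|_\infty$, the nonlinearity is a convergent sum over $n\ge2$ of multilinear integrals

$$
\int U(s+y_1)\cdots U(s+y_n)\,\mathfrak m_n(dy),\qquad \int e^{\eta\max|y_j|/2}\,|\mathfrak m_n|(dy)\le C^n ,
$$

with component indices suppressed. The bound holds because $\rho$ is analytic in $r$, while the $j$th Taylor term of $\exp(i\int_s^{s+y}\theta')$ has mass $|y|^j/j!$.

For $\lambda>\lambda_*$, the determinant $\lambda^2-c^2\ell^2/k^2$ has no zeros in a strip around the real axis, and its reciprocal is $\lambda^{-2}+O(k^{-2})$ there. Hence $[\lambda-M(D)]^{-1}$ is a convolution with a measure that has an exponential moment. A small solution thus satisfies $|U|\le\mathfrak m*|U|^2$, where $\mathfrak m\ge0$ also has an exponential moment.

Suppose in addition that $U\to0$ at infinity, and take $w_j=\min(e^{\eta'|s|},j)$ with small $\eta'>0$. Then

$$
\sup w_j|U|\le C\sup w_j|U|^2\le C'+\tfrac12\sup w_j|U| ,
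$$

with constants independent of $j$. So $U$ decays exponentially. Furthermore, the inverse operator is uniformly bounded on $L^\infty$ when $\lambda-\lambda_*$ is bounded away from zero. Arbitrarily small solutions can therefore occur only as $\lambda\to\lambda_*$.

Near $(k_0,\lambda_*)$, the Weierstrass preparation theorem gives

$$
\lambda-c\,\ell(k)/k=d(k,\lambda)\,[(k-k_\lambda)^2+\varepsilon^2],
$$

where $d$, $k_\lambda$ and $\varepsilon^2$ are analytic, $d(k_0,\lambda_*)=d_0$, and $k_\lambda=k_0+O(\varepsilon^2)$. This defines $\varepsilon$. The eigenvalue $c\ell/k$ of $M$ has the right and left eigenvectors

$$
\mathbf e=\Big(1,\frac{ck}{1-p}\Big)^T,\qquad \mathbf e^\dagger=\frac12\Big(1,\frac{1-p}{ck}\Big),\qquad \mathbf e^\dagger\mathbf e=1 .
$$

Take a smooth real cutoff $\chi$, equal to $1$ near $k_0$, with small support contained in $|k-k_0|<k_0/4$. Split

$$
(\lambda-M)^{-1}=R(k)+Q(k)+Q(-k),\qquad Q=\frac{\chi^2\,\mathbf e\,\mathbf e^\dagger}{\lambda-c\ell/k}.
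$$

The remainder $R$ is smooth in $(k,\lambda)$ up to $\lambda=\lambda_*$. The $O(k^{-2})$ term above keeps its decay under differentiation, and the entries of $M$ are transforms of measures with all moments finite. So $R(D)$ is a convolution with a measure whose mass and first moment are finite, and which depends smoothly on $\lambda$.

Introduce the envelope $A=e^{-ik_\lambda s}(\chi\mathbf e^\dagger)(D)U$. For $\lambda>\lambda_*$, Eq. (12) is equivalent to

$$
U=2\,\mathrm{Re}\,(\chi\mathbf e)(D)[e^{ik_\lambda s}A]+R(D)N(U), \tag{13}
$$

$$
\varepsilon^2A-A''=e^{-ik_\lambda s}\,(\chi\mathbf e^\dagger/d)(D)\,N(U). \tag{14}
$$

For small $\|A\|_\infty$, Eq. (13) has a unique small solution $U$, uniformly in $\varepsilon$. Iteration expresses it as a series of multilinear integrals of $e^{ik_\lambda s}A$ and its conjugate. Their masses grow at most geometrically, because they are majorized by the Taylor coefficients of the small root $x(a)$ of $x=Ca+C\sum_{n\ge2}(Cx)^n$.

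Now insert this series into (14). The quadratic terms have spectrum within $k_0/2$ of $0$ or $\pm2k_0$, so $\chi$ removes them exactly. In the same way it removes all cubic terms except one,

$$
\int A(s+y_1)A(s+y_2)A^*(s+y_3)\,\mathfrak m_\lambda(dy).
$$

The measure $\mathfrak m_\lambda$ has a bounded first moment and total integral $\Gamma+O(\varepsilon^2)$, where $\Gamma$ is the value at $\lambda_*$. Using $\|A(\cdot+y)-A\|_2\le|y|\,\|A'\|_2$ and Hölder's inequality, we obtain

$$
\varepsilon^2A-A''=\Gamma|A|^2A+\mathcal R(A), \tag{15}
$$

$$
\|\mathcal R\|_2\le C\|A\|_\infty^2\big[\|A'\|_2+(\varepsilon^2+\|A\|_\infty)\|A\|_2\big], \tag{16}
$$

$$
\Big|\int A^*\mathcal R\Big|\le C\|A\|_\infty\|A\|_4^2\|A'\|_2+C(\varepsilon^2+\|A\|_\infty)\|A\|_4^4. \tag{17}
$$

The coefficient $\Gamma$ can be found with a constant real $A$. Consider the formal even $2\pi/k_0$-periodic solution of (12) with $r=2A\cos k_0s+O(A^2)$. Its second-order part agrees with (13), since $R=(\lambda-M)^{-1}$ at $k=0,\pm2k_0$. Projecting its first harmonic on $\mathbf e^\dagger$ gives $\lambda-\lambda_*=d_0\Gamma A^2$ at leading order.

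We compute this expansion from (2). Write $Z=\varrho e^{iqs}\sum_ja_je^{ijk_0s}$ with real $a_j$, where $a_{\pm1}=O(A)$, while $q$, $a_{\pm2}$ and $a_0-1$ are $O(A^2)$. With $\ell_j=\ell(jk_0+q)$,

$$
[\lambda(jk_0+q)-\ell_j]\,a_j=p\sum_{j_1+j_2-j_3=j}a_{j_1}a_{j_2}\,\ell_{j_3}a_{j_3}.
$$

At first order, $a_{-1}/a_1=-p/(1+c)$. In terms of $E=a_1^2+a_{-1}^2$ this gives

$$
a_1^2-a_{-1}^2=cE,\qquad 2a_1a_{-1}=-pE,\qquad 4A^2=(a_1+a_{-1})^2=(1-p)E .
$$

At second order, the equation with $j=0$ gives $q=2pk_0E/c$. Those with $j=\pm2$ read $(\pm2c-\nu)a_{\pm2}-p\nu a_{\mp2}=-p^2E$, whence

$$
a_2+a_{-2}=-\frac{2\nu p^2E}{(1+p)(4-\nu^2)},\qquad c\,(a_2-a_{-2})=-\frac{4p^2E}{4-\nu^2}.
$$

The coefficient $a_0$ is fixed by the average of (3), whose right-hand side has mean $p\sum_ja_j^2\,\ell'(jk_0+q)$:

$$
\frac{\lambda_*}{1-p}\big[a_0^2-1+(1+p)E\big]=\ell''(0)\,q+\lambda_*E,
\qquad\text{so}\qquad a_0^2-1=2pE\Big(\frac{\kappa}{1+p}-1\Big).
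$$

Through third order, with $\ell_{\pm1}=\ell(k_0)\pm\sigma q$, the equations with $j=\pm1$ are

$$
[\lambda(q\pm k_0)-\ell_{\pm1}]a_{\pm1}=p\,(a_0^2+2a_1a_{-1})\,\ell_{\mp1}a_{\mp1}
+p\,\ell(k_0)\big[(a_{\pm1}^2+2a_{\pm2})a_{\pm1}+2\nu a_{\mp1}a_{\mp2}\big].
$$

Multiply them by $a_{\pm1}$ and add. The linear problem drops out, the terms with $q$ cancel, and we are left with

$$
\frac{c(\lambda-\lambda_*)}{\sigma p}=\Big(1+\frac{p^2}2\Big)E-p(a_0^2-1)+(1-p\nu)(a_2+a_{-2})+c(a_2-a_{-2})=E\,\Phi(p).
$$

Therefore

$$
\Gamma=\frac{4\sigma p\,\Phi(p)}{c\,(1-p)\,d_0}. \tag{18}
$$

Let $\Phi>0$, and put $A(s)=\varepsilon B(\varepsilon s)$. By (16) and multilinearity, Eq. (15) becomes

$$
B=(1-\partial^2)^{-1}\big[\Gamma|B|^2B+O(\varepsilon)\big],
$$

where the error has size and Lipschitz constant $O(\varepsilon)$ as a map from bounded subsets of $H^1$ to $L^2$. The symmetry $U(s)\to U(-s)$ allows us to require that $\mathrm{Re}\,B$ is even and $\mathrm{Im}\,B$ is odd.

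At $\varepsilon=0$ we have the NLS solitons $B=\pm\sqrt{2/\Gamma}\,\mathrm{sech}$. The linearization acts as $1-\partial^2-6\,\mathrm{sech}^2$ on the real part and as $1-\partial^2-2\,\mathrm{sech}^2$ on the imaginary part. These operators are Fredholm of index zero. Their kernels are spanned by the odd function $\mathrm{sech}'$ and the even function $\mathrm{sech}$, respectively, so both are invertible in our symmetry class. The contraction principle gives two solutions within $O(\varepsilon)$ of the NLS solitons in $H^2$. By (13), $U\to0$ at infinity and $U=2\mathbf e(k_0)\,\mathrm{Re}(Ae^{ik_\lambda s})+O(\varepsilon^2)$. Together with (18), this proves (11).

Now let $\Phi<0$, and consider any small solitary wave with $\lambda$ slightly above $\lambda_*$. It decays exponentially, so $A\in H^2$, and $\|A\|_\infty\le C\|U\|_\infty$. Multiplying (15) by $A^*$ and integrating gives

$$
\varepsilon^2\|A\|_2^2+\|A'\|_2^2+|\Gamma|\,\|A\|_4^4\le\Big|\int A^*\mathcal R\Big| .
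$$

By (17), the right-hand side is at most half of the left-hand side when $\varepsilon$ and $\|U\|_\infty$ are small. Thus $A=0$, and $U=0$ by (13). This completes the proof of (B).

Because $\Phi(0)=1$, *every generic Laplacian kernel supports solitary waves on all sufficiently weakly synchronized backgrounds*. For the two kernels studied in [7], formula (10) gives the following values.

| Kernel | $k_0$ | $\kappa$ | $\nu$ | $\Phi(p)$, rounded | $\varrho_c$ |
|---|---|---|---|---|---|
| Nearest neighbours | $\tan\frac{k_0}2=k_0\approx2.3311$ | $\frac{1+k_0^2}2$ | $\frac4{1+k_0^2}$ | $1+p^2\big(1.607-\frac{6.992}{1+p}\big)$ | $0.776$ |
| $\propto(x^2-1)e^{-x^2/2}$ | $1$ | $2e^{1/2}$ | $4e^{-3/2}$ | $1+p^2\big(1.749-\frac{7.649}{1+p}\big)$ | $0.751$ |

In both cases $(1+p)\Phi$ is a cubic with at most two positive roots, by Descartes' rule, and $\Phi(1)<0$. So $\Phi$ has exactly one zero $p=\varrho_c^2$ in $(0,1)$. Small solitary waves with $\lambda>\lambda_*$ exist for all $\varrho<\varrho_c$ and for no $\varrho>\varrho_c$. The family with the lower sign in (11) has reduced synchrony at its centre, whereas the conservative waves described in [7] raise it.

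Other kernels have no critical level. If $|\nu|\le1$ and $\kappa\le3/2$, then (10) gives

$$
(1+p)\,\Phi\ge(1-p)(1+2p-p^2/2)>0,
$$

and solitary waves exist for every $0<\varrho<1$. An example is the lattice with $\ell=(1-\cos k)^2$, for which $\kappa=0$, $\tan(k_0/2)=2k_0$ and $\nu=16/(1+4k_0^2)^2<1$.

Finally, we treat non-identical oscillators. For a Cauchy distribution of frequencies with half-width $\gamma$, the lattice model of [7] is

$$
\dot Z_n=-\gamma Z_n+\tfrac12(H_n-H_n^*Z_n^2),\qquad H_n=e^{-i\alpha}(Z_{n-1}+Z_{n+1}-2Z_n)+(\mu_r+i\mu_i)Z_n. \tag{19}
$$

Its homogeneous state has $p=\varrho^2=1-2\gamma/\mu_r$ and rotates with frequency $\Omega=\mu_i(1+p)/2$. We consider strong coupling within each population, the regime in which populations are approximately described by collective phases [12].

**(C)** *Fix $0<\varrho<1$, $\mu_i\in\mathbb R$ and $0<\lambda\le\frac38(1+p)$. For all sufficiently large $\mu_r$, with $\gamma=\mu_r(1-p)/2$, there is a phase shift $\alpha=-\pi/2+O(1/\mu_r)$ for which (19) has a solitary wave $Z_n=e^{i\Omega t}Z(n-\lambda t)$.*

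Set $\beta=\alpha+\pi/2$, $m=p\mu_r$ and $\rho=\varrho e^u$. With $W$ from (9), the profile equations are

$$
(m-\lambda\partial_s)u=-\frac m2(e^{2u}-1-2u)-\frac{1-\rho^2}2\,\mathrm{Im}(e^{-i\beta}W), \tag{20}
$$

$$
\lambda\theta'=-\frac{1+\rho^2}2\,\mathrm{Re}(e^{-i\beta}W)-\frac{\mu_i}2(\rho^2-p). \tag{21}
$$

The inverse of $m-\lambda\partial_s$ is $g\mapsto\int_0^\infty e^{-m\tau}g(s+\lambda\tau)\,d\tau$, and its norm on $X$ is at most $(m-\lambda/2)^{-1}$. For bounded $v\in X$ and large $m$, Eq. (20) therefore determines $u(v,\beta)$ by contraction, with size and Lipschitz constant $O(1/m)$. In particular $\rho<1$. Averaging (21) gives

$$
v=\cos\beta\;Tv-\lambda_0^{-1}\sin\beta\,\langle\sin v_+-\sin v_-\rangle+P(v,\beta). \tag{22}
$$

Here $T$ and $\mathcal S$ are taken at the velocity $\lambda_0=2\lambda/(1+p)\le3/4$, and $P$ has size and Lipschitz constant $O(1/m)$. Dissipation breaks the reflection symmetry, so the odd part of (22) has to be solved too. We use $\beta$ as an additional unknown.

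We first check that $V_0<\pi/2$ on $\mathcal S$. For $0\le s\le1$, monotonicity of $F=f(V)$ gives $\lambda_0V(s)\ge(2-s)\int_0^1F$, that is, $V(s)\ge(1-s/2)V_0$. The ratio $f(v)/v$ increases on $(0,\pi/2]$, and on $[\pi/2,\pi]$ it is at least its value at $\pi/2$. So $V_0\ge\pi/2$ would imply

$$
\lambda_0=\frac2{V_0}\int_0^1F\ \ge\ \frac4\pi\int_0^1f\Big(\frac\pi2-\frac{\pi s}4\Big)ds=\frac4\pi\Big[1-\frac4\pi\big(1-2^{-1/2}\big)\Big]>\frac34 .
$$

Now write $v=v_e+\xi$, with $v_e\in X_e$, $\xi\in X_o$ and the phase condition $\xi(1)=0$. For $P=0$, the linearization of the odd part of (22) at $v=V\in\mathcal S$, $\beta=0$ is

$$
(\xi,\beta)\mapsto\xi-\lambda_0^{-1}K(\xi\sin V)+\beta\lambda_0^{-1}\langle\sin V_+-\sin V_-\rangle .
$$

This operator is Fredholm of index zero, so it is enough to show that its kernel is trivial. Multiply the kernel equation by $F'=V'\sin V$ and integrate. The terms with $\xi$ cancel because $\lambda_0V'=KF'$, leaving

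$$
\beta\int(F_+-F_-)(\sin V_+-\sin V_-)\,ds=0 .
$$

The integral is positive, since $f$ and $\sin$ both increase on $[0,\pi/2]$. Hence $\beta=0$, and for $s>0$

$$
\lambda_0|\xi(s)|\le\int_{|s-1|}^{s+1}|\xi|\sin V .
$$

The operator $g\mapsto\int_{|s-1|}^{s+1}g$ is symmetric on the half-line and maps $F'$ to $\lambda_0V'$. Both sides therefore have the same integral against $-F'>0$, so equality holds for every $s>0$. Then $\xi(1)=0$ gives $\xi=0$ on $[0,2]$, and by induction $\xi\equiv0$.

By compactness of $\mathcal S$, the inverse is uniformly bounded for $v_e$ in a neighbourhood of $\mathcal S$. For $P=0$, the odd equation is solved by $(\xi,\beta)=0$ for every $v_e$. The contraction principle thus gives a solution $(\xi,\beta)(v_e)$ with size and Lipschitz constant $O(1/m)$. The even part of (22) becomes $v_e=Tv_e+\tilde P(v_e)$, with $\tilde P$ equally small, and the persistence property proves (C). By (20), the profile satisfies $mu=-\frac12(1-p)(\sin V_+-\sin V_-)+o(1)$. To leading order, synchrony is raised in the front half of the pulse and lowered in the rear half.

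In conclusion, solitary synchronization waves are exact solutions of the OA equations, and they occur for every generic Laplacian kernel. The sign of the explicit function (10) decides whether they bifurcate from the background at the largest phase velocity. On the nearest-neighbour lattice they do so for $\varrho<\varrho_c\approx0.776$. Above this level all solitary waves faster than $\lambda_*$ have finite amplitude, and we have constructed such waves near full synchrony.

Our results do not cover the whole numerical existence domain of [7]. The threshold $\varrho_I$ in (A) and the velocity range in (B) are not explicit. For the conservative nearest-neighbour lattice, existence between $\varrho_c$ and the near-synchronous range remains unproved. In (C) the phase shift is selected by the velocity, and the local coupling must be strong. We have not addressed the stability of the waves.
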